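\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,left=2.0cm,right=2.0cm,top=2.3cm,bottom=2.3cm]{geometry}
\usepackage{mathrsfs,amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\par\nobreak}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Nonexistence for the plasma--vacuum problem]{Nonexistence in standard Sobolev spaces for the incompressible plasma--vacuum problem under the Taylor sign condition}
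\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Taylor sign condition does not make the three-dimensional incompressible plasma--vacuum problem solvable in the standard Sobolev spaces once the vacuum magnetic field is nonzero. Let $s>5/2$. Take any smooth plasma region diffeomorphic to a ball, any smooth tangent plasma field, and any smooth wall current that is initially nontrivial. Then there is an open set of $H^s$ velocities, all satisfying the Taylor sign condition, whose generic element admits no solution with velocity, magnetic fields, and interface bounded in $H^s$ on any time interval. The same holds for slightly smoother velocities. In particular, the standard norms admit no bound that is uniform in the surface tension, which answers a question of Liu and Xin in the negative. The obstruction is an explicit inequality between two Lie brackets at a point where the plasma and vacuum fields are collinear. We detect it by testing the interface against a localized oscillation at a later observation time and carrying the resulting bound back to the data.
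\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ideal incompressible plasma, separated from a fixed wall by a vacuum, is governed by
\begin{equation}\label{eq:PV}
\begin{cases}
D_tu+\nabla p=B\cdot\nabla B,\quad D_tB=B\cdot\nabla u,\quad \diver u=\diver B=0,&\text{in }\Om_t^+,\\
\diver h=0,\quad \curl h=0,&\text{in }\Om_t^-,\\
V_{\Ga_t}=u\cdot N,\quad B\cdot N=h\cdot N=0,\quad p=\tfrac12|h|^2,&\text{on }\Ga_t,\\
N_\Om\times h=J,&\text{on }\partial\Om.
\end{cases}
\end{equation}
The container $\Om\subset\R^3$ is bounded and has outward unit normal $N_\Om$. The plasma fills $\Om_t^+\Subset\Om$, and $\Om_t^-=\Om\setminus\overline{\Om_t^+}$ is the vacuum. The interface $\Ga_t=\partial\Om_t^+$ has normal speed $V_{\Ga_t}$, and its unit normal $N$ points into the vacuum. The unknown fields are the velocity $u$, the total pressure $p$, the plasma field $B$, and the vacuum field $h$. We write $D_t=\partial_t+u\cdot\nabla$. The wall current $J$ is prescribed and may be independent of time. For this problem, the Taylor sign condition reads
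\begin{equation}\label{eq:taylor}
a:=-\partial_N\bigl(p-\tfrac12|h|^2\bigr)\ge c_0>0\qquad\text{on }\Ga_0.
\end{equation}

\subsection{Previous work}

\subsubsection{Vanishing vacuum field}
When $h=0$, condition \eqref{eq:taylor} leads to a complete local theory. For the Euler equations, see Christodoulou and Lindblad \cite{CL}, Lindblad \cite{Lindblad}, and Ifrim, Pineau, Tataru, and Taylor \cite{IPTT-Euler}. For magnetohydrodynamics (MHD), Hao and Luo \cite{HaoLuo2014} derived a priori estimates, and Gu and Wang \cite{GuWang} constructed solutions. Ifrim, Pineau, Tataru, and Taylor \cite{IPTT-MHD} reached every $s>5/2$ in a space with extra regularity along $B$. Hao and Yang \cite{HY} recently removed this extra regularity and proved Hadamard well-posedness with $u$, $B$, and $\Ga_t$ in $H^s$ for $5/2<s<4$. The ill-posedness examples of Ebin \cite{Ebin} and of Hao and Luo \cite{HaoLuo2020} violate the Taylor sign condition.

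\subsubsection{Nontrivial vacuum field}
In his study of the compressible problem, Trakhinin \cite{Trakhinin2010} proposed two stability conditions: the sign condition \eqref{eq:taylor}, and the noncollinearity condition $B\times h\ne0$ on the interface. Noncollinearity is known to suffice. We refer to Secchi and Trakhinin \cite{ST} for compressible flows, and to Morando, Trakhinin, and Trebeschi \cite{MTT}, Sun, Wang, and Zhang \cite{SWZ}, and Liu and Xin \cite{LiuXin} for incompressible flows. On an interface diffeomorphic to a sphere, however, noncollinearity always fails.

The results under \eqref{eq:taylor} concern special situations. Gu \cite{Gu} treated axially symmetric flows, and Liu and Luo \cite{LiuLuo} treated two-dimensional flows. Trakhinin \cite{Trakhinin2016} obtained a linear $L^2$ estimate when the two fields are nonzero and everywhere collinear. The a priori estimates of Hao \cite{Hao2017} are set in a simply connected vacuum with a perfectly conducting wall. There the magnetic potential solves a homogeneous Neumann problem, so that $h=0$. A recent overview is given in \cite[Section~1]{STW}.

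Liu and Xin \cite{LiuXin} solved \eqref{eq:PV} with surface tension, and passed to the limit of zero surface tension under \eqref{eq:taylor} when $h=0$. At the end of \cite[Section~2]{LiuXin}, they asked whether estimates uniform in the surface tension remain valid when $h\ne0$. They noted that a derivative of the curvature along $D_th-h\cdot\nabla u$ is not dominated by the standard energy, and left open well-posedness under \eqref{eq:taylor} alone. We show that, in the standard spaces, both questions have a negative answer.

\subsection{Main results}

The following is an informal version of Theorem~\ref{thm:main}. An $H^s$ solution is one for which $u$, $B$, $h$, and $\Ga_t$ are bounded in $H^s$.

\begin{theorem}\label{thm:informal}
Let $s>5/2$, and let $\Om$ and $\Om_0^+$ be smooth and diffeomorphic to a ball. Fix any smooth initial plasma field and any smooth wall current with $J(0)\not\equiv0$. There is a nonempty open set of $H^s$ initial velocities satisfying \eqref{eq:taylor} on which the following hold:
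\begin{enumerate}[label=(\roman*),leftmargin=2.6em]
\item For a generic velocity, \eqref{eq:PV} has no $H^s$ solution on any time interval. This remains true for generic velocities in $H^r$, if $r>s$ is close to $s$.
\item Smooth velocities have no locally uniform lifespan with a locally uniform $H^s$ bound.
\item For a generic velocity, the solutions with surface tension have no common lifespan with a common $H^s$ bound as the surface tension tends to zero.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $5/2<s<4$ and let $J$ be independent of time. Together with \cite{HY}, the theorem shows that the Taylor sign condition guarantees $H^s$ solvability if and only if $J=0$. The theorem does not exclude solutions that lose derivatives, and it makes no claim about existence for $C^\infty$ data.
\end{remark}

\subsubsection{Proof strategy}
Suppose that a unit tangent vector $\xi_0$ at $x_0\in\Ga_0$ is orthogonal to both magnetic fields. At $(0,x_0)$, set
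\[
\alpha=\xi_0\cdot(D_th-h\cdot\nabla u),\qquad \beta=\xi_0\cdot(B\cdot\nabla h-h\cdot\nabla B).
\]
The analogue of $\alpha$ for $B$ vanishes, because $B$ is frozen into the flow. The vacuum field is not frozen in. If $B=0$, an interface wave with wave vector $k\xi_0$ formally satisfies $\eta''+(\alpha^2k^2t^2+ak)\eta=0$. Its frequency rises from order $k^{1/2}$ to order $k$, and its energy rises in proportion. This heuristic suggests a loss of a quarter of a derivative. We prove that a positive loss occurs whenever $|\alpha|>|\beta|$. This inequality says that the interface operator is effectively hyperbolic at $(x_0,\xi_0)$. Derivative losses for linear equations of this type are classical \cite{Oleinik,IvriiPetkov}.

Hao and Yang \cite{HY} showed, for $h=0$, that the standard $H^s$ norm, $s>5/2$, already controls all the coefficients of the problem. It also controls the derivatives of the interface along $D_t$ and $B$ with a gain of half a derivative, through the identities
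\[
D_tN=-\Pi(\nabla u)^TN,\qquad B\cdot\nabla N=-\Pi(\nabla B)^TN,
\]
where $\Pi$ is the tangential projection. They use this control to propagate regularity. We use a similar control, which extends to $h$, to derive an interface equation that every $H^s$ solution must satisfy. The pressure is eliminated by paralinearizing on both sides of the interface, in the manner of \cite{AM,ABZ}.

Our argument has some resemblance to the proof of nonuniform dependence in \cite{HY}. There a localized oscillation is examined at an observation time and carried back to time zero, while a Galilean transformation controls its phase. In \cite{HY}, the backward step uses the nonlinear flow. Here we use an almost conserved pairing with a wave packet prescribed at time zero. Testing a hypothetical solution against wave packets is also the method of Jeong and Oh \cite{JeongOh} for Hall MHD.

In the frame moving with the particle at $x_0$, and at the space and time scale $k^{-1/2}$, the interface equation reduces to a model with linear coefficients. For $|\alpha|>|\beta|$, a weighted energy identity yields a solution of the model that decays like $\tau^{-1/2}$ in $L^2$. We observe the solution at rescaled times $\tau$ equal to a small power of $k$. The pairing is small there, so it was small initially. Thus the initial velocity has extra regularity at $(x_0,\xi_0)$, which generic data lack. Finally, we show that $|\alpha|>|\beta|$ and \eqref{eq:taylor} can be arranged simultaneously for every nontrivial vacuum field.

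\subsubsection{Main contributions}
The new results are the following.
\begin{enumerate}[label={\rm(\roman*)},topsep=5pt,itemsep=4pt]
\item \emph{Nonexistence in the Taylor stable regime.} The result is nonlinear, covers every $s>5/2$, and holds for arbitrarily weak vacuum fields. It needs no symmetry and no background solution.
\item \emph{A pointwise obstruction.} Theorem~\ref{thm:criterion} shows that the vector field singled out in \cite{LiuXin} destroys $H^s$ solvability as soon as $|\alpha|>|\beta|$ at a single collinear point.
\item \emph{Absence of uniform capillary estimates.} The restriction $h=0$ cannot be removed from the vanishing surface tension theorem of \cite{LiuXin} under the Taylor sign condition, if all the fields are to be bounded in the standard spaces.
\end{enumerate}

\subsubsection{Notations}
We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and the Hermitian product of $L^2$, and $C^\rho_*$ for the Zygmund spaces. On the Schwartz space $\mathscr S=\mathscr S(\R^2)$ we use the norms $|\psi|_n=\sum_{|i|+|j|\le n}\|y^i\partial^j\psi\|_2$. The horizontal part of $w\in\R^3$ is $w'=(w_1,w_2)$. An operator has order $m$ if it maps $H^\mu$ to $H^{\mu-m}$ for all $\mu$. A property is generic if it holds outside a meagre set. Implicit constants may depend on the solution under consideration, but never on $k$, $t$, or $\tau$.

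\subsubsection{Paper structure}
Section~\ref{sec:state} contains the precise statements and the regularity of the coefficients. The interface equation is derived in Section~\ref{sec:interface}, and the decaying packet is built in Section~\ref{sec:packet}. Section~\ref{sec:nonexistence} combines them and proves the theorems.

\section{Solution class, main theorems, and coefficient estimates}\label{sec:state}

This section defines $H^s$ solutions and expresses $\alpha$ and $\beta$ through the data. After stating the theorems, we show that the fields of an $H^s$ solution have H\"older continuous first derivatives in space and time. From now on, $s>5/2$ is fixed.

\subsection{Configurations and solutions}

Let $\Om_0^+\Subset\Om$ be smooth bounded domains whose closures are diffeomorphic to the closed ball. Then $\Om_0^-$ is connected and simply connected. A \emph{configuration} consists of these domains, a smooth solenoidal field $B_0$ on $\overline{\Om_0^+}$ tangent to $\Ga_0$, and a smooth tangent field $J$ on $[0,\infty)\times\partial\Om$ with zero surface divergence. Let $\V^r$ be the Hilbert space of real solenoidal fields in $H^r(\Om_0^+)$. Smooth fields are dense in $\V^r$.

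Since $\partial\Om$ is a sphere, $J=N_\Om\times\nabla\phi_J$ for a smooth function $\phi_J$. The vacuum field is therefore $h=\nabla\phi$, where
\begin{equation}\label{eq:phi}
\Delta\phi=0\ \text{ in }\Om_t^-,\qquad \partial_N\phi=0\ \text{ on }\Ga_t,\qquad \phi=\phi_J\ \text{ on }\partial\Om.
\end{equation}
The initial field $h_0=\nabla\phi_0$ is smooth and depends only on the configuration.

Let $N_0$ be the normal to $\Ga_0$. Fix a cutoff $\chi$ with $\chi(0)=1$ and sufficiently small support, and fix $r_0>0$ with $r_0\|\chi'\|_\infty\le1/2$. For $\gamma\in H^s(\Ga_0)$ with $|\gamma|\le r_0$, the formula
\[
\Xi_\gamma\bigl(y+rN_0(y)\bigr)=y+\bigl(r+\chi(r)\gamma(y)\bigr)N_0(y),\qquad y\in\Ga_0,
\]
extended by the identity, defines an $H^s$ diffeomorphism of $\overline\Om$. Since $s>5/2$, composition with an $H^s$ diffeomorphism or its inverse preserves $H^\mu$ for $0\le\mu\le s$.

\begin{definition}\label{def:solution}
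Let $u_0\in\V^s$ and $T>0$. An $H^s$ solution on $[0,T]$ is a distributional solution of \eqref{eq:PV} with data $(u_0,B_0,\Ga_0)$ and the following properties. Its domains are $\Om_t^\pm=\Xi(t)\Om_0^\pm$, where $\Xi(t)=\Xi_{\gamma(t)}$, $\gamma\in C([0,T];C^1)$, and $|\gamma|\le r_0$. Moreover, $u\circ\Xi$ and $B\circ\Xi$ belong to $C([0,T];L^2)$, $p\circ\Xi\in L^\infty(0,T;H^1)$, and
\[
M_s:=\sup_{0\le t\le T}\Bigl(\|\gamma\|_{H^s(\Ga_0)}+\|u\|_{H^s(\Om_t^+)}+\|B\|_{H^s(\Om_t^+)}+\|h\|_{H^s(\Om_t^-)}\Bigr)<\infty.
\]
We call $u_0$ solvable if such a solution exists for some $T>0$. Solutions with surface tension $\sigma\ge0$ are defined in the same way, with $p=\frac12|h|^2+\sigma\kappa$ on $\Ga_t$, where $\kappa$ is the mean curvature.
\end{definition}

Neither uniqueness nor continuity in $H^s$ is required. The divergence of the momentum equation gives
\begin{equation}\label{eq:pressure}
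\Delta p=\tr\bigl((\nabla B)^2\bigr)-\tr\bigl((\nabla u)^2\bigr)\qquad\text{in }\Om_t^+.
\end{equation}
At $t=0$, this equation and the boundary value $\frac12|h_0|^2$ determine the Taylor coefficient $a(u_0)$ in \eqref{eq:taylor}. The map $a:\V^s\to C^0(\Ga_0)$ is continuous.

\subsection{Collinear points and nonexistence}

For $u_0\in\V^s$, let $\dot\phi$ solve
\begin{equation}\label{eq:phidot}
\Delta\dot\phi=0\ \text{ in }\Om_0^-,\qquad
\partial_{N_0}\dot\phi=\diver_{\Ga_0}\bigl((u_0\cdot N_0)h_0\bigr)\ \text{ on }\Ga_0,\qquad
\dot\phi=\partial_t\phi_J(0)\ \text{ on }\partial\Om.
\end{equation}
Then $\nabla\dot\phi\in H^{s-1}(\Om_0^-)$ is continuous up to the boundary. Lemma~\ref{lem:holder} identifies it with $\partial_th(0)$.

A \emph{collinear pair} is a point $x_0\in\Ga_0$ together with a unit tangent vector $\xi_0$ such that $B_0(x_0)\cdot\xi_0=h_0(x_0)\cdot\xi_0=0$. For such a pair, define
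\begin{equation}\label{eq:alphabeta}
\alpha(u_0)=\xi_0\cdot\bigl(\nabla\dot\phi+u_0\cdot\nabla h_0-h_0\cdot\nabla u_0\bigr)(x_0),\qquad
\beta=\xi_0\cdot\bigl(B_0\cdot\nabla h_0-h_0\cdot\nabla B_0\bigr)(x_0).
\end{equation}
The function $\alpha$ is affine and continuous on $\V^s$. Reversing $\xi_0$ changes the signs of both numbers, so it suffices to consider $\alpha>|\beta|$.

\begin{theorem}\label{thm:criterion}
There is $\varepsilon>0$, depending only on $s$, with the following property. Fix a configuration, a collinear pair, and $r\in[s,s+\varepsilon)$. Then all solvable velocities $u_0\in\V^r$ with $\alpha(u_0)>|\beta|$ lie in one meagre linear subspace of $\V^r$.
\end{theorem}

\begin{theorem}\label{thm:main}
Fix a configuration with $J(0)\not\equiv0$. There are $c_0>0$ and a nonempty open set $\mathscr O\subset\V^s$ such that $a(u_0)\ge c_0$ for all $u_0\in\mathscr O$, and the following hold.
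\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item For every $r\in[s,s+\varepsilon)$, the solvable velocities in $\mathscr O\cap\V^r$ form a meagre subset of $\V^r$.
\item Every $u_0\in\mathscr O$ is the limit in $\V^s$ of smooth velocities $u_0^\ell$ that have no $H^s$ solution on $[0,1/\ell]$ with $M_s\le\ell$.
\item For a generic $u_0\in\mathscr O$ and all $T,R>0$, there is $\sigma_0>0$ such that, for $0\le\sigma<\sigma_0$, the problem with surface tension $\sigma$ has no $H^s$ solution on $[0,T]$ with initial velocity $u_0$ and $M_s\le R$.
\end{enumerate}
\end{theorem}

For $s=3m/2$ with an integer $m\ge2$, \cite[Theorem~2.1]{LiuXin} provides an $H^s$ solution for each $u_0\in\V^s$ and each $\sigma>0$. Part~(iii) applies to these solutions.

\subsection{Regularity of the coefficients}

In this subsection, \emph{H\"older} means jointly H\"older continuous in $(t,x)$ up to the interface, with an exponent depending only on $s$.

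\begin{lemma}\label{lem:holder}
Consider an $H^s$ solution without surface tension. Then $p$ is bounded in $H^s$, and $\partial_t\gamma$, $\partial_tu$, $\partial_tB$ are bounded in $H^{s-1}$. The gradient $\nabla p$ and all first order derivatives of $\gamma,u,B,h$ in $(t,x)$ are H\"older. Moreover, $\partial_th(0)=\nabla\dot\phi$.
\end{lemma}

\begin{proof}
The exponent $\delta>0$ below depends only on $s$ and is decreased finitely many times.

\step{Step 1. Sobolev bounds.}
On a domain with $H^s$ boundary, weak solutions with zero boundary values satisfy $\|v\|_{H^s}\lesssim\|\Delta v\|_{H^{s-2}}$; see \cite[Proposition~A.14]{IPTT-MHD} and \cite[Lemma~2.6]{HY}. Apply this to the difference between $p$ and an $H^s$ extension of $\frac12|h|^2$. By \eqref{eq:pressure}, $p$ is bounded in $H^s$. We use this Dirichlet problem to define $p$ at every time.

The evolution equations and $\partial_t\gamma=(u\cdot N)/(N_0\cdot N)$ now give the bounds in $H^{s-1}$. By interpolation, $\Xi$, $u\circ\Xi$, and $B\circ\Xi$ belong to $C^\delta_tH^{s-\delta}\subset C^\delta_tC_x^{1+\delta}$. Hence $\nabla\gamma$, $\nabla u$, and $\nabla B$ are H\"older. By the equations, so are $\partial_t\gamma$ and $\partial_tB$.

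\step{Step 2. The vacuum field.}
We differentiate the elliptic problem along the flow, as is done for the pressure in \cite[Section~4]{HY}. Extend $u$ to a field $\widetilde u$, compactly supported in $\Om$, such that $\widetilde u$ and $\nabla\widetilde u$ are H\"older. Its flow $Y(t)$ maps $\Om_0^\pm$ onto $\Om_t^\pm$. Since $\partial_tDY=(\nabla\widetilde u\circ Y)DY$, both $DY$ and
\[
A=(\det DY)(DY)^{-1}(DY)^{-T}
\]
belong to $C_t^{1+\delta}C_x^\delta$. The function $v=\phi\circ Y$ solves, with $f=0$ and $g=\phi_J$, the problem
\[
\int_{\Om_0^-}A\nabla v\cdot\nabla\varphi=\int_{\Om_0^-}f\cdot\nabla\varphi\quad\text{for all }\varphi\in H^1\text{ vanishing on }\partial\Om,\qquad v|_{\partial\Om}=g.
\]
The domain is smooth, and the Dirichlet and conormal conditions are imposed on disjoint boundary components. Schauder theory \cite[Chapter~5]{Lieberman} therefore gives $\|v\|_{C^{1+\delta}}\lesssim\|f\|_{C^\delta}+\|g\|_{C^{1+\delta}}$ for this problem. The difference $v(t)-v(t')$ solves it with $f=(A(t')-A(t))\nabla v(t')$ and $g=\phi_J(t)-\phi_J(t')$. Passing to difference quotients, we find $v\in C_t^{1+\delta}C_x^{1+\delta}$.

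Consequently, $h\circ Y=(DY)^{-T}\nabla v$ belongs to $C_t^{1+\delta}C_x^\delta$. It is also bounded in $C_x^{1+\delta}$, because $h$ is bounded in $H^s$. By interpolation, $\nabla h$ is H\"older. The same then holds for
\[
\partial_th=\bigl(\partial_t(h\circ Y)\bigr)\circ Y^{-1}-\widetilde u\cdot\nabla h.
\]

\step{Step 3. The pressure.}
By \eqref{eq:pressure}, $\diver(A\nabla(p\circ Y))$ belongs to $C^\delta_tC_x^0$ on $\overline{\Om_0^+}$. By Step~2, the boundary value of $p\circ Y$ belongs to $C_t^\delta C_x^{1+\delta}$. The Dirichlet Schauder estimate, applied to differences in time, gives $p\circ Y\in C_t^\delta C_x^{1+\delta}$. Thus $\nabla p$ is H\"older, and hence so is $\partial_tu$.

\step{Step 4. The initial value of $\partial_th$.}
For $\varphi\in C_c^\infty(\Om)$, we have $\int_{\Om_t^-}h\cdot\nabla\varphi=0$. Differentiation at $t=0$ yields
\[
\int_{\Om_0^-}\nabla\partial_t\phi(0)\cdot\nabla\varphi\,dx=\int_{\Ga_0}(u_0\cdot N_0)\,h_0\cdot\nabla\varphi\,dS.
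\]
Together with $\partial_t\phi=\partial_t\phi_J$ on $\partial\Om$, this is the weak form of \eqref{eq:phidot}.
\end{proof}

We now fix $\delta=\delta(s)$, no larger than the H\"older exponent in Lemma~\ref{lem:holder}, such that
\[
0<\delta<\min\{1/2,\ s-5/2\}.
\]

\section{The interface equation at \texorpdfstring{$H^s$}{Hs} regularity}\label{sec:interface}

Here we derive a system for the interface near a collinear point. It will be used only for times slightly longer than $k^{-1/2}$ at frequency $k$. For this reason, a remainder that is $\delta$ derivatives smoother than the Taylor term is sufficient.

\subsection{Paradifferential tools}

For $0<\rho\le1$, let $\Gamma^m_\rho$ be the class of symbols $b(x,\xi)$ on $\R^2\times\R^2$ with $\|\partial_\xi^jb(\cdot,\xi)\|_{W^{\rho,\infty}}\le C_j|\xi|^{m-|j|}$ for $|\xi|\ge1/2$. Let $T_b$ be the associated paradifferential operator, and write $fg=T_fg+T_gf+R(f,g)$. We use the following facts from \cite[Theorems~2.6 and~2.9, Proposition~2.18]{ABZ}.
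\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item If $b\in\Gamma_\rho^m$ and $\tilde b\in\Gamma_\rho^{\tilde m}$, then $T_b$, $T_bT_{\tilde b}-T_{b\tilde b}$, and $T_b^*-T_{\bar b}$ have orders $m$, $m+\tilde m-\rho$, and $m-\rho$, respectively.
\item The paraproduct $T_f$ has order $0$ if $f\in L^\infty$, and order $m$ if $f\in C_*^{-m}$ with $m>0$. If $\rho+\mu>0$, then $R$ maps $C_*^\rho\times H^\mu$ to $H^{\rho+\mu}$.
\item Let $b\in\Gamma^1_\rho$ satisfy $\re b\ge c|\xi|$ with $c>0$. Suppose that $v\in C([-L,0];H^{\mu_0})$ for some $\mu_0$, that $v(-L)=0$, and that $\partial_zv+T_bv\in L^2_zH^{\mu-1/2}$. Then $v(0)\in H^\mu$.
\end{enumerate}
Each statement comes with the corresponding norm bound.

We also recall that $T_b=b^\sharp(x,D)$, where $b^\sharp(\cdot,\xi)$ is the truncation of $b(\cdot,\xi)$ to frequencies below a fixed fraction of $|\xi|$. Thus $T_b$ maps functions with spectrum in $|\xi|\ge k/2$ to functions with spectrum in $|\xi|\gtrsim k$. Its kernel is smooth off the diagonal, so its order also governs local Sobolev regularity. Finally,
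\begin{equation}\label{eq:smoothed}
|\partial_\xi^j(b^\sharp-b)|\lesssim|\xi|^{m-\rho-|j|},\qquad|\xi|\ge1.
\end{equation}

\subsection{Normal derivatives on the two sides}

We write points of $\R^3$ as $(x,x_3)$. For $\eta\in H^s(\R^2)$ and $w:\R^2\to\R^3$, set
\[
\zeta=\nabla\eta,\qquad g=1+|\zeta|^2,\qquad \lambda=\sqrt{g|\xi|^2-(\zeta\cdot\xi)^2},\qquad T_N\cdot w=w_3-T_\zeta\cdot w'.
\]
Since $\zeta\in H^{s-1}\subset C^{1/2+\delta}$, these symbols have regularity $\rho=1/2+\delta$. The next lemma is a form of the paralinearization formula of Alazard and M\'etivier \cite{AM}. We prove it at the regularity we need.

\begin{lemma}\label{lem:elliptic}
Let $Q^\pm$ be an $H^s$ function with bounded support on $\{\pm(\eta-x_3)>0\}$, and assume that $\Delta Q^\pm\in H^{s-1}$ there. Then the traces on the graph of $\eta$ satisfy
\[
T_N\cdot\nabla Q^\pm\mp T_\lambda\bigl(Q^\pm-T_{\partial_3Q^\pm}\eta\bigr)\in H^{s-1+\delta}(\R^2).
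\]
The norm is controlled by the norms in the hypotheses and the size of the support.
\end{lemma}

\begin{proof}
The reflection $x_3\mapsto-x_3$ exchanges the two cases, so we consider $Q=Q^+$.

\step{Step 1. The good unknown.}
For $z<0$, let $v$, $V$, and $F$ be the values of $Q$, $\nabla Q$, and $\Delta Q$ at $(x,z+\eta(x))$. They vanish for $z\le-L$, for some $L$, and belong to $H^s$, $H^{s-1}$, and $H^{s-1}$, respectively. In particular, $V$ is bounded and
\begin{equation}\label{eq:dV}
\nabla_{x,z}V\in L_z^2H^{s-2}\subset L_z^2C_*^{\delta-1/2}.
\end{equation}
With $\nabla=\nabla_x$, the chain rule gives
\[
\partial_zv=V_3,\qquad\nabla v=V'+V_3\zeta,\qquad\partial_zV_3-\zeta\cdot\partial_zV'+\nabla\cdot V'=F.
\]
Put $\tilde v=v-T_{V_3}\eta\in L_z^2H^s$ and $W=T_N\cdot V\in L_z^2H^{s-1}$. We write $\equiv_1$ for equality modulo $L_z^2H^{s-1/2+\delta}$, and $\equiv_2$ for equality modulo $L_z^2H^{s-3/2+\delta}$.

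By (P2) and \eqref{eq:dV}, we have $T_{\nabla_{x,z}V_3}\eta\equiv_10$ and $R(\zeta,V_3)\equiv_10$. Hence
\begin{equation}\label{eq:good}
\partial_z\tilde v\equiv_1V_3,\qquad\nabla\tilde v\equiv_1V'+T_\zeta V_3.
\end{equation}
By (P1), $W\equiv_1T_gV_3-T_{i\zeta\cdot\xi}\tilde v$. Applying $T_{1/g}$, we obtain
\begin{equation}\label{eq:sys1}
\partial_z\tilde v\equiv_1V_3\equiv_1T_{1/g}W+T_{i\zeta\cdot\xi/g}\tilde v.
\end{equation}

\step{Step 2. Factorization.}
The equation for $V$ gives
\[
\partial_zW=F-\nabla\cdot V'+T_{\partial_zV'}\cdot\zeta+R(\zeta,\partial_zV')\equiv_2-\nabla\cdot V',
\]
again by (P2) and \eqref{eq:dV}. Since $\nabla\cdot\zeta\in C_*^{\delta-1/2}$, the second relation in \eqref{eq:good} yields $\nabla\cdot V'\equiv_2\Delta\tilde v-T_{i\zeta\cdot\xi}V_3$. Inserting \eqref{eq:sys1}, we find
\begin{equation}\label{eq:sys2}
\partial_zW\equiv_2T_{i\zeta\cdot\xi/g}W+T_{\lambda^2/g}\tilde v.
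\end{equation}
Subtract $T_\lambda$ applied to \eqref{eq:sys1} from \eqref{eq:sys2}. By (P1),
\[
\bigl(\partial_z+T_{(\lambda-i\zeta\cdot\xi)/g}\bigr)(W-T_\lambda\tilde v)\equiv_20.
\]
Since $\lambda\ge|\xi|$, (P3) shows that $W-T_\lambda\tilde v$ belongs to $H^{s-1+\delta}$ at $z=0$.
\end{proof}

\subsection{The equations in a Galilean frame}\label{subsec:frame}

Fix a collinear pair $(x_0,\xi_0)$ and an $H^s$ solution without surface tension. Choose Cartesian coordinates with $x_0=0$, $N_0(x_0)=e_3$, and $\xi_0=e_2$. The first three lines of \eqref{eq:PV} are Galilean invariant, and only these are used in this subsection. We pass to the frame moving with velocity $u_0(x_0)$, in which $u(0,0)=0$.

After decreasing $T$, the interface is a graph $x_3=\eta(t,x)$ near the origin, with the plasma below it. Let $w_0,w_1,w_2$ be the traces of $u,B,h$ on this graph, with components $w_{j,l}$. We multiply $\eta$ and the $w_j$ by a cutoff equal to one near the origin, and regard them as functions on $[0,T]\times\R^2$. By Lemma~\ref{lem:holder},
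\begin{equation}\label{eq:localreg}
\begin{gathered}
\eta\in L_t^\infty H^s,\qquad\partial_t\eta\in L_t^\infty H^{s-1},\qquad w_j\in L_t^\infty H^{s-1/2},\qquad\partial_tw_0\in L_t^\infty H^{s-3/2},\\
\eta,\,w_j\in C^{1+\delta}([0,T]\times\R^2),\qquad\zeta(0,0)=0.
\end{gathered}
\end{equation}
Let $Q^+$ and $Q^-$ be the products of $p$ and $\frac12|h|^2$ with one spatial cutoff. This cutoff equals one near the origin and is supported where $\Ga_t$ agrees with the graph of $\eta$. Define
\[
L_j=T_{w_j'}\cdot\nabla,\qquad\theta_j=T_N\cdot w_j\in L_t^\infty H^{s-1/2},\qquad\mathsf a=(\partial_3Q^--\partial_3Q^+)|_{x_3=\eta}.
\]
Then $\mathsf a\in C^\delta([0,T]\times\R^2)$, and $a_*:=\mathsf a(0,0)$ is the Taylor coefficient at $x_0$.

\begin{proposition}\label{prop:interface}
On a fixed neighborhood of the origin, uniformly for almost every $t$,
\begin{gather}
\partial_t\eta+L_0\eta-\theta_0,\quad L_1\eta-\theta_1,\quad L_2\eta-\theta_2\ \in H^{s+\delta},\label{eq:kin}\\
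\partial_t\theta_0+L_0\theta_0-L_1\theta_1-L_2\theta_2+T_{\mathsf a\lambda}\eta\in H^{s-1+\delta}.\label{eq:dyn}
\end{gather}
Every term is also bounded in $L^2(\R^2)$.
\end{proposition}

\begin{proof}
The last assertion follows from \eqref{eq:localreg}. Near the origin, the boundary conditions read $\partial_t\eta+w_0'\cdot\zeta=w_{0,3}$ and $w_j'\cdot\zeta=w_{j,3}$ for $j=1,2$. The three expressions in \eqref{eq:kin} therefore equal $-R(\zeta,w_j')$ there, and (P2) applies.

Since $h\cdot\nabla h=\nabla\frac12|h|^2$, the trace of the momentum equation gives, near the origin,
\[
\partial_tw_0+w_0'\cdot\nabla w_0-w_1'\cdot\nabla w_1-w_2'\cdot\nabla w_2=-(\nabla Q^++\nabla Q^-)|_{x_3=\eta}.
\]
By (P2), replacing $w_j'\cdot\nabla w_j$ by $L_jw_j$ produces errors in $H^{s-1/2}$. Now apply $T_N\cdot$. The commutators $[L_j,T_\zeta]$ have order $1/2-\delta$ by (P1). The same is true of $[\partial_t,T_\zeta]=T_{\partial_t\zeta}$ by (P2), because $\partial_t\zeta\in H^{s-2}\subset C_*^{\delta-1/2}$. These operators map $w_j$ into $H^{s-1+\delta}$. Modulo this space, the left side becomes $\partial_t\theta_0+L_0\theta_0-L_1\theta_1-L_2\theta_2$.

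On the right side, add the two formulas of Lemma~\ref{lem:elliptic}. The traces of $Q^+$ and $Q^-$ coincide, so they cancel. Modulo $H^{s-1+\delta}$,
\[
T_N\cdot(\nabla Q^++\nabla Q^-)=T_\lambda T_{\mathsf a}\eta=T_{\mathsf a\lambda}\eta,
\]
where the last equality uses (P1) with $\rho=\delta$.
\end{proof}

\begin{remark}
The first two relations in \eqref{eq:kin} are paradifferential forms of the identities for the normal used in \cite{HY}. The third is their counterpart for the vacuum field.
\end{remark}

\section{A decaying packet for the model equation}\label{sec:packet}

This section constructs the test function. We first identify the model that results from expanding the coefficients at the origin, and then solve it for all positive times.

\subsection{The model operators}

For $j=0,1,2$, we have $w_j'(0,0)=(v_j,0)$, with $v_0=0$. Set $c_j=\partial_tw_{j,2}(0,0)$ and $d_j=\nabla w_{j,2}(0,0)$. On functions of $(\tau,y)\in[0,\infty)\times\R^2$, define
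\[
Z_j=v_j\partial_{y_1}+i(c_j\tau+d_j\cdot y),\qquad\mathcal D=\partial_\tau+Z_0.
\]
At the origin, $u$, $\partial_t\eta$, and $\nabla\eta$ vanish. The induction equation, Lemma~\ref{lem:holder}, and \eqref{eq:alphabeta} therefore give
\begin{equation}\label{eq:brackets}
c_1-v_1d_{0,1}=0,\qquad c_2-v_2d_{0,1}=\alpha,\qquad v_1d_{2,1}-v_2d_{1,1}=\beta,
\end{equation}
where $\alpha=\alpha(u_0)$. The parameters $v_1,v_2,d_1,d_2$ do not depend on $u_0$.

\subsection{Construction and decay}

\begin{proposition}\label{prop:packet}
There is a nonzero $\psi_0\in\mathscr S$, depending only on $v_1,v_2,d_1,d_2$, with the following property. If \eqref{eq:brackets} holds with $\alpha>|\beta|$, and if $a_*\in\R$, then the problem
\begin{equation}\label{eq:model}
(\mathcal D^2-Z_1^2-Z_2^2+a_*)\psi_*=0,\qquad\psi_*(0)=\psi_0,\qquad\mathcal D\psi_*(0)=0,
\end{equation}
has a solution $\psi_*\in C^\infty([0,\infty);\mathscr S)$ such that
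\begin{equation}\label{eq:decay}
\|\psi_*(\tau)\|_2\lesssim(1+\tau)^{-1/2},\qquad|\psi_*(\tau)|_n+|\partial_\tau\psi_*(\tau)|_n\lesssim(1+\tau)^{n'}.
\end{equation}
Here $n$ is arbitrary, and the exponent $n'$ depends only on $n$.
\end{proposition}

\begin{proof}
We reduce \eqref{eq:model} to a scalar Klein--Gordon equation and then prove a weighted estimate.

\step{Step 1. Removal of the transport phase.}
Write $\psi_*=e^{-i(c_0\tau^2/2+\tau d_0\cdot y)}\widetilde\psi$, and set
\[
X=v_1\partial_{y_1}+i\,d_1\cdot y,\qquad P_0=-iv_2\partial_{y_1}+d_2\cdot y,\qquad P=P_0+\alpha\tau.
\]
The operator $X$ is skew-adjoint, $P_0$ is self-adjoint, and $[X,P_0]=\beta$. By \eqref{eq:brackets}, the phase conjugates $\mathcal D,Z_1,Z_2$ to $\partial_\tau,X,iP$. We must therefore solve
\begin{equation}\label{eq:abstract}
\partial_\tau^2w-X^2w+(P^2+a_*)w=F
\end{equation}
with $w=\widetilde\psi$, $F=0$, and $\partial_\tau\widetilde\psi(0)=0$. It suffices to prove \eqref{eq:decay} for $\widetilde\psi$.

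\step{Step 2. A scalar representation.}
Let $G(y)=e^{-|y|^2}$. For $\Phi\in C_c^\infty(\R^2_{z,q})$, define
\[
\mathcal W\Phi=\int e^{-zX}\Phi(z,P_0)G\,dz=\frac1{2\pi}\iint\widehat\Phi(z,\omega)\,e^{-zX}e^{i\omega P_0}G\,dz\,d\omega,
\]
where $\widehat\Phi(z,\omega)=\int e^{-i\omega q}\Phi(z,q)\,dq$. Up to a constant phase, $e^{-zX}e^{i\omega P_0}$ is a translation followed by a modulation, both of size $O(|z|+|\omega|)$. Thus $\mathcal W\Phi\in\mathscr S$. If $\Phi$ is supported in $|z|\le L$, with $L\ge1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Wbound}
|\mathcal W\Phi|_n\lesssim L^{n+1}\sum_{j\le n+1}\|\partial_q^jPhi\|_2,
\end{equation}
where $Phi$ stands for $\Phi$. Integration by parts and the identity $e^{zX}P_0e^{-zX}=P_0+\beta z$ show that
\begin{equation}\label{eq:intertwine}
X\mathcal W\Phi=\mathcal W\partial_z\Phi,\qquad g(P)\mathcal W\Phi=\mathcal W\bigl(g(f)\Phi\bigr),\qquad f:=\alpha\tau+\beta z+q,
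\end{equation}
for every smooth function $g$.

Choose $\Phi_0(z,q)=\chi_1(z)\chi_2(q)$, where $\chi_1$ is a narrow mollifier and $\chi_2$ is a cutoff equal to one on a long interval. Then $\psi_0:=\mathcal W\Phi_0$ is close to $G$ in $L^2$, and in particular is nonzero. Let $\Phi$ be the smooth solution of
\[
\partial_\tau^2\Phi-\partial_z^2\Phi+(f^2+a_*)\Phi=0,\qquad\Phi(0)=\Phi_0,\qquad\partial_\tau\Phi(0)=0,
\]
in which $q$ is a parameter. By \eqref{eq:intertwine}, $\widetilde\psi=\mathcal W\Phi$ solves \eqref{eq:abstract} with $F=0$ and the required data. By finite speed of propagation, $\Phi(\tau)$ is supported in $|z|\le\tau+C$, $|q|\le C$. Since $\alpha>|\beta|$, there is $\tau_1\ge1$ such that
\begin{equation}\label{eq:support}
C^{-1}\tau\le f\le C\tau\quad\text{on }\operatorname{supp}\Phi(\tau),\qquad\tau\ge\tau_1.
\end{equation}

\step{Step 3. A weighted energy identity.}
We treat two realizations of \eqref{eq:abstract} together. In the first, $w=\widetilde\psi$. In the second, the space is $L^2(\R^2_{z,q})$, the operators are $X=\partial_z$ and $P=f$, and $w=\partial_q^j\Phi$. By \eqref{eq:intertwine} and \eqref{eq:support}, in both cases $w$, $\partial_\tau w$, $Xw$, and $F$ lie in the spectral subspace where $P\simeq\tau$. Negative powers of $P$ may therefore be applied freely for $\tau\ge\tau_1$.

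Put $X_\pm=\partial_\tau\pm X$ and $\alpha_\pm=\alpha\pm\beta>0$. Then
\[
[X_\pm,g(P)]=\alpha_\pm g'(P),\qquad X_\mp X_\pm w=F-(P^2+a_*)w.
\]
Since $X$ is skew-adjoint, an inner product may be differentiated in $\tau$ by applying the Leibniz rule with either $X_+$ or $X_-$. Define
\[
A_\pm=\|P^{-1/2}X_\pm w\|_2^2+\langle(P+a_*P^{-1})w,w\rangle,\qquad A_0=\re\langle P^{-2}X_+w,w\rangle.
\]
Use $X_\mp$ on the first term of $A_\pm$, $X_\pm$ on the second, and $X_-$ on $A_0$. This gives
\begin{align*}
A_\pm'={}&-\alpha_\mp\|P^{-1}X_\pm w\|_2^2+\alpha_\pm\bigl(\|w\|_2^2-a_*\|P^{-1}w\|_2^2\bigr)+2\re\langle P^{-1}X_\pm w,F\rangle,\\
A_0'={}&\re\langle P^{-1}X_+w,P^{-1}X_-w\rangle-\|w\|_2^2-a_*\|P^{-1}w\|_2^2\\
&-2\alpha_-\re\langle P^{-3}X_+w,w\rangle+\re\langle P^{-2}F,w\rangle.
\end{align*}
Let $E=A_+/\alpha_++A_-/\alpha_-+2A_0$. After increasing $\tau_1$, we have
\begin{equation}\label{eq:Eequiv}
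E\simeq\tau^{-1}\bigl(\|\partial_\tau w\|_2^2+\|Xw\|_2^2\bigr)+\tau\|w\|_2^2,
\end{equation}
because $A_0$ and the terms containing $a_*$ are smaller than the right side by a factor $O(\tau^{-2})$. In $E'$, the terms $\|w\|_2^2$ cancel and the leading derivative terms form a square:
\[
E'=-\frac{\|P^{-1}(\alpha_-X_+w-\alpha_+X_-w)\|_2^2}{\alpha_+\alpha_-}-4a_*\|P^{-1}w\|_2^2-4\alpha_-\re\langle P^{-3}X_+w,w\rangle+O\bigl(E^{1/2}\|F\|_2\bigr).
\]
Hence $E'\le C\tau^{-3}E+CE^{1/2}\|F\|_2$, and Gr\"onwall's inequality yields
\begin{equation}\label{eq:Ebound}
E(\tau)^{1/2}\lesssim E(\tau_1)^{1/2}+\int_{\tau_1}^\tau\|F\|_2.
\end{equation}

\step{Step 4. Decay and polynomial bounds.}
In the first realization, $F=0$. Thus $E$ is bounded, and \eqref{eq:Eequiv} gives the first estimate in \eqref{eq:decay}. In the second,
\[
F=-2jf\,\partial_q^{j-1}\Phi-j(j-1)\partial_q^{j-2}\Phi.
\]
Induction on $j$ in \eqref{eq:Ebound} gives $E^{1/2}\lesssim\tau^{2j}$, and therefore
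\[
\|\partial_q^j\Phi\|_2+\|\partial_\tau\partial_q^j\Phi\|_2\lesssim(1+\tau)^{2j+1}.
\]
The second estimate in \eqref{eq:decay} follows from \eqref{eq:Wbound}.
\end{proof}

\begin{remark}
The threshold $|\alpha|=|\beta|$ is intrinsic to the model. If $|\alpha|<|\beta|$ and $a_*>0$, then $\partial_\tau-(\alpha/\beta)X$ commutes with $P$. Used as a multiplier, it gives a conserved energy equivalent to $\|\partial_\tau w\|_2^2+\|Xw\|_2^2+\|Pw\|_2^2+\|w\|_2^2$.
\end{remark}

\section{Nonexistence of \texorpdfstring{$H^s$}{Hs} solutions}\label{sec:nonexistence}

We now pair an $H^s$ solution with the packet and obtain a condition on its initial velocity. This proves Theorem~\ref{thm:criterion}. We then construct Taylor stable velocities with $\alpha>|\beta|$, and deduce Theorem~\ref{thm:main} by compactness.

\subsection{Testing against localized oscillations}

We work in the setting of Section~\ref{subsec:frame}. For a large integer $k$ and $\psi\in\mathscr S$, set
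\[
S_k\psi(x)=k^{1/2}e^{ikx_2}\psi(k^{1/2}x),\qquad t=k^{-1/2}\tau.
\]
The map $S_k$ is unitary on $L^2(\R^2)$ and sends the frequency $\nu$ to $ke_2+k^{1/2}\nu$. Below, $n$ is a large integer depending only on $s$. Splitting $\widehat\psi$ at $|\nu|=k^{1/2}/2$ gives
\begin{equation}\label{eq:pairing}
|\langle f,S_k\psi\rangle|\lesssim k^{-\mu}\|f\|_{H^\mu}\bigl(\|\psi\|_2+k^{-1}|\psi|_n\bigr),\qquad0\le\mu\le s+1.
\end{equation}
Outside a fixed neighborhood of the origin, $S_k\psi$ has $L^2$ norm $O(k^{-n/2}|\psi|_n)$. Consequently,
\begin{equation}\label{eq:localpairing}
|\langle f,S_k\psi\rangle|\lesssim k^{-\mu}|\psi|_n\qquad\text{if $f\in L^2(\R^2)$ is of class $H^\mu$ near the origin.}
\end{equation}

\begin{lemma}\label{lem:freeze}
Let $\mu\in\{s-1/2,s\}$, $\|f\|_{H^\mu}\le1$, and $0\le t\le T$. Then
\[
\bigl|k^{-1/2}\langle L_jf,S_k\psi\rangle+\langle f,S_kZ_j\psi\rangle\bigr|
+\bigl|k^{-1}\langle T_{\mathsf a\lambda}f,S_k\psi\rangle-a_*\langle f,S_k\psi\rangle\bigr|
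\lesssim k^{-\mu-\delta/2}(1+\tau)^2|\psi|_n.
\]
\end{lemma}

\begin{proof}
For $n$ large, the part of $\psi$ with frequencies $|\nu|\gtrsim k^{1/2}$ is negligible. After a smooth truncation, we may assume that $\widehat\psi$ is supported in $|\nu|\le k^{1/2}/2$.

The symbols $iw_j'\cdot\xi$ and $\mathsf a\lambda$ belong to $\Gamma_1^1$ and $\Gamma_\delta^1$, respectively. By (P1) and \eqref{eq:pairing},
\begin{align*}
\langle L_jf,S_k\psi\rangle&=-\langle f,L_jS_k\psi\rangle+O(k^{-\mu}|\psi|_n),\\
\langle T_{\mathsf a\lambda}f,S_k\psi\rangle&=\langle f,T_{\mathsf a\lambda}S_k\psi\rangle+O(k^{1-\delta-\mu}|\psi|_n).
\end{align*}
All the functions now paired with $f$ have spectrum in $|\xi|\gtrsim k$. It therefore suffices to show that
\begin{equation}\label{eq:L2freeze}
\|(k^{-1/2}S_k^{-1}L_jS_k-Z_j)\psi\|_2+\|(k^{-1}S_k^{-1}T_{\mathsf a\lambda}S_k-a_*)\psi\|_2\lesssim k^{-\delta/2}(1+\tau)^2|\psi|_n.
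\end{equation}

The operator $S_k^{-1}T_bS_k$ has symbol $b^\sharp(k^{-1/2}y,ke_2+k^{1/2}\nu)$. At the point $(t,x)=k^{-1/2}(\tau,y)$, Taylor's formula and \eqref{eq:localreg} give
\begin{align*}
k^{-1/2}w_j'\cdot(ke_2+k^{1/2}\nu)&=v_j\nu_1+c_j\tau+d_j\cdot y+O\bigl(k^{-\delta/2}(\tau+|y|)^{1+\delta}+k^{-1/2}(\tau+|y|)|\nu|\bigr),\\
k^{-1}(\mathsf a\lambda)(t,x,ke_2+k^{1/2}\nu)&=a_*+O\bigl(k^{-\delta/2}(\tau+|y|)^\delta+k^{-1/2}|\nu|\bigr).
\end{align*}
The first expression is affine in $\nu$, and the $\nu$ derivatives of the second are $O(k^{-1/2})$. In view of \eqref{eq:smoothed}, each operator in \eqref{eq:L2freeze} has a symbol $e(y,\nu)$ with
\[
|\partial_\nu^le(y,\nu)|\lesssim k^{-\delta/2}(1+\tau)^2(1+|y|)^2(1+|\nu|),\qquad|l|\le4,\quad|\nu|\le k^{1/2}/2.
\]
In $\int e^{iy\cdot\nu}e(y,\nu)\widehat\psi(\nu)\,d\nu$, integrate by parts with $(1-\Delta_\nu)^2$. The result is bounded by $Ck^{-\delta/2}(1+\tau)^2(1+|y|)^{-2}|\psi|_n$. This is square integrable on $\R^2$, which proves \eqref{eq:L2freeze}.
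\end{proof}

Let $\eta_0$ be the smooth local graph of $\Ga_0$. Fix a cutoff $\vartheta$ supported in its domain and equal to one near the origin. With $\psi_0$ from Proposition~\ref{prop:packet}, define
\[
\Lambda_k(u_0)=k^{s-1/2}\bigl\langle\vartheta\,u_0(x,\eta_0(x))\cdot(-\nabla\eta_0,1),\,S_k\psi_0\bigr\rangle.
\]
These are continuous real-linear maps $\V^s\to\mathbb C$. They are chosen once and for all for the given configuration and collinear pair.

\begin{proposition}\label{prop:necessary}
There is $\varepsilon=\varepsilon(s)>0$ such that every solvable $u_0$ with $\alpha(u_0)>|\beta|$ satisfies $\sup_kk^\varepsilon|\Lambda_k(u_0)|<\infty$.
\end{proposition}

\begin{proof}
Fix an $H^s$ solution with initial velocity $u_0$.

\step{Step 1. The rescaled equations.}
For $\psi\in C^1([0,\infty);\mathscr S)$, define the following functions of $\tau\in[0,k^{1/2}T]$:
\[
\mathsf H(\psi)=k^s\langle\eta(t),S_k\psi(\tau)\rangle,\qquad\Theta_j(\psi)=k^{s-1/2}\langle\theta_j(t),S_k\psi(\tau)\rangle.
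\]
By \eqref{eq:localreg}, $\mathsf H(\psi)$ and $\Theta_0(\psi)$ are Lipschitz in $\tau$. By \eqref{eq:pairing},
\begin{equation}\label{eq:size}
|\mathsf H(\psi)|+|\Theta_0(\psi)|\lesssim\|\psi\|_2+k^{-1}|\psi|_n.
\end{equation}
Pair \eqref{eq:kin} with $k^{s-1/2}S_k\psi$, and \eqref{eq:dyn} with $k^{s-1}S_k\psi$. Lemma~\ref{lem:freeze} and \eqref{eq:localpairing} give
\begin{equation}\label{eq:rescaled}
\begin{aligned}
\tfrac d{d\tau}\mathsf H(\psi)&\approx\Theta_0(\psi)+\mathsf H(\mathcal D\psi),\\
\Theta_j(\psi)&\approx-\mathsf H(Z_j\psi),\qquad j=1,2,\\
\tfrac d{d\tau}\Theta_0(\psi)&\approx\Theta_0(\mathcal D\psi)-\Theta_1(Z_1\psi)-\Theta_2(Z_2\psi)-a_*\mathsf H(\psi),
\end{aligned}
\end{equation}
where $\approx$ means equality up to $O(k^{-\delta/2}(1+\tau)^2|\psi|_n)$.

We apply these relations to $\psi_*$, $\mathcal D\psi_*$, $Z_1\psi_*$, and $Z_2\psi_*$. By \eqref{eq:decay}, the errors are $O(k^{-\delta/2}(1+\tau)^{n_1})$, where $n_1$ depends only on $s$. Choose
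\[
M=k^{\delta/(2n_1+3)}.
\]
For large $k$, we have $2M\le k^{1/2}T$, and all the errors are $O(M^{-3/2})$ on $[0,2M]$.

\step{Step 2. An almost conserved pairing.}
Let $I=\Theta_0(\psi_*)-\mathsf H(\mathcal D\psi_*)$. By \eqref{eq:rescaled} and \eqref{eq:model},
\[
I'=\mathsf H\bigl((Z_1^2+Z_2^2-a_*-\mathcal D^2)\psi_*\bigr)+O(M^{-3/2})=O(M^{-3/2}).
\]
Hence $I(\tau)=I(0)+O(M^{-1/2})$ on $[0,2M]$.

\step{Step 3. From the observation times back to the data.}
For $M\le\tau\le2M$, \eqref{eq:size} and \eqref{eq:decay} give $|\mathsf H(\psi_*)|+|\Theta_0(\psi_*)|\lesssim M^{-1/2}$. On this interval, the first relation in \eqref{eq:rescaled} becomes
\[
\tfrac d{d\tau}\mathsf H(\psi_*)=2\Theta_0(\psi_*)-I+O(M^{-3/2})=-I(0)+O(M^{-1/2}).
\]
Averaging over $[M,2M]$ yields $|I(0)|\lesssim M^{-1/2}$.

Since $\mathcal D\psi_*(0)=0$, we have $I(0)=k^{s-1/2}\langle\theta_0(0),S_k\psi_0\rangle$. The function $\eta(0)$ is smooth, and the change of frame subtracts a constant from $u_0$. By (P2), $\theta_0(0)$ therefore differs from $\vartheta\,u_0\cdot(-\nabla\eta_0,1)$ by a function that is smooth near the origin. Thus $I(0)=\Lambda_k(u_0)+O(k^{-1})$ by \eqref{eq:localpairing}. The proposition follows with $\varepsilon=\delta/(4n_1+6)$.
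\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Proposition~\ref{prop:necessary}, the velocities in question lie in the linear subspace
\[
\mathscr N=\bigl\{u_0\in\V^r:\ \sup\nolimits_kk^\varepsilon|\Lambda_k(u_0)|<\infty\bigr\}.
\]
Suppose that $\mathscr N$ is not meagre. By the Banach--Steinhaus theorem, the maps $k^\varepsilon\Lambda_k$ are then uniformly bounded on $\V^r$.

Let $f$ be real, smooth, and supported where $\vartheta=1$. On $\Ga_0$, prescribe the normal velocity $f/(1+|\nabla\eta_0|^2)^{1/2}$, and restore mean zero with a multiple of a fixed bump away from the support of $\vartheta$. The gradient of the harmonic function with these Neumann data is a field $u_0\in\V^r$ such that $\|u_0\|_{H^r}\lesssim\|f\|_{H^{r-1/2}}$ and $\Lambda_k(u_0)=k^{s-1/2}\langle f,S_k\psi_0\rangle$. Hence
\[
k^{s-1/2+\varepsilon}|\langle f,S_k\psi_0\rangle|\lesssim\|f\|_{H^{r-1/2}},
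\]
and this bound extends to complex $f$. Take $f=\vartheta_1S_k\psi_0$, where $\vartheta_1$ is a smaller cutoff equal to one near the origin. The pairing tends to $\|\psi_0\|_2^2>0$, while the right side is $O(k^{r-1/2})$. This contradicts $r<s+\varepsilon$.
\end{proof}

\subsection{Taylor stable velocities}

\begin{lemma}\label{lem:data}
If $J(0)\not\equiv0$, there are a collinear pair and a smooth solenoidal field $\bar u$ such that $\alpha(\bar u)>|\beta|$ and $a(\bar u)>0$ on $\Ga_0$.
\end{lemma}

\begin{proof}
We find a pair for which $\alpha$ is not constant, and then rescale a suitable velocity.

\step{Step 1. The collinear pair.}
The potential $\phi_0$ is not constant on any nonempty open subset of $\Ga_0$. Otherwise, since $\partial_{N_0}\phi_0=0$, unique continuation would make $\phi_0$ constant on $\Om_0^-$, and $J(0)$ would vanish. Let $x_0$ and $x_1\ne x_0$ be points where $\phi_0|_{\Ga_0}$ attains its maximum and its minimum. Then $h_0(x_0)=h_0(x_1)=0$. Choose a unit tangent vector $\xi_0$ orthogonal to $B_0(x_0)$, and let $\mathcal L(u)=\alpha(u)-\alpha(0)$.

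\step{Step 2. The functional $\mathcal L$ is not zero.}
Consider harmonic functions on $\Om_0^-$ that vanish on $\partial\Om$. The map from their normal derivative to their trace on $\Ga_0$ is a classical pseudodifferential operator with principal symbol $-|\xi|^{-1}$; see \cite[Chapter~7, Section~11]{Taylor}. Its kernel $K(x,y)$ is smooth off the diagonal. It differs from $-(2\pi|x-y|)^{-1}$ by the kernel of an operator of order $-2$, whose derivatives of order $j\ge1$ are $O(|x-y|^{-j})$. Set $\mathcal G(y)=\xi_0\cdot\nabla_xK(x_0,y)$. In graph coordinates at $x_0$,
\[
\mathcal G=-\frac{y_2}{2\pi|y|^3}+O(|y|^{-1}),\qquad\nabla\mathcal G=-\nabla\frac{y_2}{2\pi|y|^3}+O(|y|^{-2}).
\]
Since $|\nabla(y_2/|y|^3)|\ge|y|^{-3}$, the function $\mathcal G$ has no critical point in a punctured neighborhood of $x_0$. It is also unbounded above there.

Let $\theta\in C_c^\infty(\Ga_0\setminus\{x_0\})$ have mean zero, and let $u$ be a smooth solenoidal field with normal trace $\theta$. The vector $u(x_0)$ is tangent. We cancel it by adding $\nabla d\times e$, where $e$ is a constant vector and $d$ is a smooth defining function of $\Om_0^+$. This correction is solenoidal and tangent. Since now $u(x_0)=h_0(x_0)=0$, \eqref{eq:phidot} and \eqref{eq:alphabeta} give
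\[
\mathcal L(u)=\int_{\Ga_0}\mathcal G\diver_{\Ga_0}(\theta h_0)\,dS=-\int_{\Ga_0}\theta\,h_0\cdot\nabla\mathcal G\,dS.
\]
Suppose that $\mathcal L$ vanishes on smooth fields. Then $h_0\cdot\nabla\mathcal G$ is constant on $\Ga_0\setminus\{x_0\}$, and evaluation at $x_1$ shows that the constant is zero. Since $h_0=\nabla\phi_0$, the potential $\phi_0$ is constant along the gradient lines of $\mathcal G$ on $\Ga_0$.

For large $C$, the set $\{\mathcal G\ge C\}$ contains no critical point. An ascending gradient line starting in this set cannot stay in a compact subset of $\Ga_0\setminus\{x_0\}$, so it accumulates at $x_0$. Therefore $\phi_0=\phi_0(x_0)$ on the nonempty open set $\{\mathcal G>C\}$. This contradicts Step~1.

\step{Step 3. The Taylor sign.}
By \eqref{eq:pressure}, $a(u)=a(0)+a_E(u)$, where $a_E(u)=-\partial_{N_0}q$ and
\[
-\Delta q=\tr\bigl((\nabla u)^2\bigr)\ \text{ in }\Om_0^+,\qquad q=0\ \text{ on }\Ga_0.
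\]
For the linear strain with gradient $\operatorname{diag}(1,-1,0)$, we have $-\Delta q=2$, and Hopf's lemma gives $a_E>0$. By Step~2, a small smooth perturbation $u$ of this field satisfies $a_E(u)>0$ and $\mathcal L(u)\ne0$. Since $a_E$ is even, we may assume $\mathcal L(u)>0$. For $m>0$,
\[
a(mu)=a(0)+m^2a_E(u),\qquad\alpha(mu)=\alpha(0)+m\mathcal L(u).
\]
We take $\bar u=mu$ with $m$ large.
\end{proof}

\begin{remark}
\textup{(i)} Replacing $J$ by $\mu J$, $0<\mu\le1$, multiplies $\alpha$ and $\beta$ by $\mu$ and leaves $a(0)$ bounded. One field $\bar u$ therefore serves for all these currents.

\textup{(ii)} Neither a zero of $h_0$ nor a large velocity is essential. Let a smooth velocity satisfy \eqref{eq:taylor}, and suppose that $h_0(x_0)\ne0$ at some collinear pair. In the coordinates of Section~\ref{subsec:frame}, add the field $\nabla d\times\nabla(\epsilon^2f(\cdot/\epsilon))$. Here $d$ is the signed distance to $\Ga_0$, and $f\in C_c^\infty(\R^3)$ equals $mx_1^2/2$ near the origin. This changes $\alpha$ by $-m\,h_0(x_0)\cdot e_1$, which is arbitrary. As $\epsilon\to0$, the added field tends to zero uniformly, and the change in the source of \eqref{eq:pressure} tends to zero in $L^4$. Hence \eqref{eq:taylor} persists.
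\end{remark}

\subsection{Compactness and conclusion}

\begin{lemma}\label{lem:compact}
Let $\sigma_\ell\ge0$ tend to zero, and let $u_0^\ell\to u_0$ in $\V^s$. Suppose that the problem with surface tension $\sigma_\ell$ and initial velocity $u_0^\ell$ has an $H^s$ solution on a fixed interval $[0,T]$ with $M_s\le R$. Then $u_0$ is solvable.
\end{lemma}

\begin{proof}
We pull all fields back by $\Xi_\ell=\Xi_{\gamma_\ell}$. The curvatures $\kappa_\ell$ are bounded in $H^{s-2}\subset H^{1/2}$. By \eqref{eq:pressure}, the pressures are therefore bounded in $L_t^\infty H^1$. The equations then bound the time derivatives of $\gamma_\ell$, $u_\ell\circ\Xi_\ell$, and $B_\ell\circ\Xi_\ell$ in $L_t^\infty L^2$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence of these functions converges in $C_tC_x^1$. By the kinematic condition, $\partial_t\Xi_\ell$ converges uniformly.

The coefficients of the pulled back problems \eqref{eq:phi} converge uniformly, so their solutions converge in $C_tH^1$. Hence $h_\ell\circ\Xi_\ell$ converges in $C_tL^2$, and then in $C_tC_x^1$ by interpolation. Along a further subsequence, the pressures converge weakly-$*$ in $L_t^\infty H^1$, while $\sigma_\ell\kappa_\ell\to0$ in $L_t^\infty H^{1/2}$. Every equation and boundary condition passes to the limit. The limit solves \eqref{eq:PV} with initial velocity $u_0$, and its $H^s$ norms are bounded by weak lower semicontinuity.
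\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the pair and the field $\bar u$ from Lemma~\ref{lem:data}, and put $c_0=\frac12\min a(\bar u)$. The set
\[
\mathscr O=\bigl\{u_0\in\V^s:\ \alpha(u_0)>|\beta|,\ \min a(u_0)>c_0\bigr\}
\]
is open and contains $\bar u$. Theorem~\ref{thm:criterion} gives (i).

By Baire's theorem, the velocities that are not solvable are dense in $\mathscr O$. Given $u_0\in\mathscr O$, choose one within distance $1/\ell$ of $u_0$. By Lemma~\ref{lem:compact} with zero surface tension, it has a neighborhood in which no velocity has a solution on $[0,1/\ell]$ with $M_s\le\ell$. Choosing a smooth field $u_0^\ell$ in this neighborhood, within distance $2/\ell$ of $u_0$, proves (ii).

Finally, let $u_0\in\mathscr O$ not be solvable. If (iii) failed for some $T$ and $R$, Lemma~\ref{lem:compact} with $u_0^\ell=u_0$ would make $u_0$ solvable. Thus (iii) holds for all such velocities, and they are generic in $\mathscr O$ by (i).
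\end{proof}

\end{document}
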